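\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jap}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{nb}{Remark}

\title{Nonlinear smoothing for dispersive equations\\ through the decay of the linear kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the five nonlinear smoothing theorems of Correia, Oliveira and Silva, which concern the modified Zakharov-Kuznetsov, the cubic and quintic Schr\"odinger and the quartic Korteweg-de Vries equations. We first show that the gain of regularity can be computed from the decay rate of the linear kernel at unit frequency. We then obtain this rate from van der Corput's lemma in one variable. The Korteweg-de Vries case uses one further bilinear estimate and gives a larger range than the original theorem. No analysis of the resonance function is needed.
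\end{abstract}

\section{Introduction}

\subsection{The problem and its background}

Consider the Cauchy problem
\begin{equation}\label{eq:general}
u_t-i\phi(D)u=\mathcal N(u),\qquad u(0)=u_0\in H^s(\R^d),
\end{equation}
where $D=\nabla/i$, the real symbol $\phi$ is homogeneous of degree $l$, and $\mathcal N$ has degree $k$. Let $G(t)=e^{it\phi(D)}$. The difference $u(t)-G(t)u_0$ is often more regular than either of its terms. We say that \eqref{eq:general} is \emph{smoothing of order $\epsilon$ in $H^s$} if, for some $T>0$ depending only on a bound for $\|u_0\|_{H^s}$, the solution exists on $[-T,T]$ and
\begin{equation}\label{eq:smoothing}
\|u(t)-G(t)u_0\|_{C([-T,T];H^{s+\epsilon})}\lesssim\|u_0\|_{H^s}^k .
\end{equation}
By iteration, the difference is then bounded in $H^{s+\epsilon}$ on every compact interval of existence, in terms of the length of the interval and the supremum of $\|u(t)\|_{H^s}$ over it.

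Early results of this kind are due to Linares and Scialom \cite{LS}, for the modified KdV equation, and to Bourgain \cite{B}, for the cubic Schr\"odinger equation on $\R^2$. Correia and Silva \cite{CS} treated several equations at once by normal form reductions. Correia, Oliveira and Silva \cite{COS} then proved five theorems in which smoothing starts at the threshold of the local theory. They reduce the problem to weighted integrals over sublevel sets of the resonance function, called frequency-restricted estimates. These are bounded region by region, with the help of Hessian computations and several versions of Morse's lemma. Correia and Leite \cite{CL} extended that method to higher powers by induction.

Our purpose is to prove the five theorems of \cite{COS} by a shorter and more elementary argument.

\subsection{The main results}

We consider first the Zakharov-Kuznetsov equation
\begin{equation}\label{ZK}\tag{ZK}
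\partial_tu+\partial_{x_1}\Delta u=\partial_{x_1}(u^k),\qquad \phi(\xi)=\xi_1|\xi|^2,\quad l=3.
\end{equation}

\begin{thm}\label{thm:zk2}
If $d=2$, $k=3$ and $s>1/4$, then \eqref{ZK} is smoothing of order $\epsilon$ in $H^s$ whenever $\epsilon<\min\{2s-1/2,1\}$.
\end{thm}

\begin{thm}\label{thm:zk3}
If $d\ge3$, $k=3$ and $s>d/2-1$, then \eqref{ZK} is smoothing of order $\epsilon$ in $H^s$ whenever $\epsilon<\min\{2s-d+2,1\}$.
\end{thm}

The local theory in these ranges is due to Ribaud and Vento \cite{RV2} for $d=2$, Gr\"unrock \cite{G3} for $d=3$, and Kinoshita \cite{K} in higher dimensions. For $d=2$ and $s\ge1$, smoothing had been obtained in \cite{LPS}.

\medskip
The next two results concern the nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}\tag{NLS}
i\partial_tu+\Delta u=|u|^{k-1}u,\qquad \phi(\xi)=-|\xi|^2,\quad l=2.
\end{equation}

\begin{thm}\label{thm:nls3}
If $d\ge2$, $k=3$ and $s>d/2-1$, then \eqref{NLS} is smoothing of order $\epsilon$ in $H^s$ whenever $\epsilon<\min\{2s-d+2,1\}$.
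\end{thm}

\begin{thm}\label{thm:nls5}
If $d\ge2$, $k=5$ and $s>(d-1)/2$, then \eqref{NLS} is smoothing of order $\epsilon$ in $H^s$ whenever $\epsilon<\min\{4s+2-2d,1\}$.
\end{thm}

Here local well-posedness goes back to \cite{CW}. Smoothing results prior to \cite{COS} include \cite{B,CLS}, for the cubic equation in the plane, and \cite{BPSS}, for more regular data.

\medskip
Finally, taking $d=1$ and $k=4$ in \eqref{ZK} gives the quartic Korteweg-de Vries equation
\begin{equation}\label{KdV}\tag{4-KdV}
\partial_tu+\partial_x^3u=\partial_x(u^4),\qquad \phi(\xi)=\xi^3,\quad l=3.
\end{equation}

\begin{thm}\label{thm:kdv}
If $s>-1/6$, then \eqref{KdV} is smoothing of order $\epsilon$ in $H^s$ whenever $\epsilon<\min\{3s+1/2,\,2s+1/2,\,1\}$.
\end{thm}

Gr\"unrock \cite{G} proved local well-posedness for $s>-1/6$, and Compaan and Tzirakis \cite{CT} adapted his argument to gain $\epsilon<1/4+\min\{0,3s/2\}$. Theorems \ref{thm:zk2}--\ref{thm:nls5} are Theorems 1--4 of \cite{COS}. Theorem 5 of \cite{COS} has $s+1/2$ in place of $2s+1/2$, so the range above is larger for $0<s<1/2$ and the same for all other $s$.

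\subsection{Method of proof}

Let $\widetilde u$ be the space-time Fourier transform of $u$, and set
\[
\|u\|_{X^{s,b}}=\|\jap{\xi}^s\jap{\tau-\phi(\xi)}^b\,\widetilde u\|_{L^2_{\tau,\xi}},\qquad \jap{\cdot}=(1+|\cdot|^2)^{1/2}.
\]
The upper bounds on $\epsilon$ in the five theorems are positive, so we assume throughout that $\epsilon\ge0$. In each case we shall find $b'\in(-1/2,0)$ such that, for every $b>1/2$,
\begin{equation}\label{eq:multi}
\|\jap{\nabla}^{l-2}(u_1^*\cdots u_k^*)\|_{X^{s+\epsilon,b'}}\lesssim\prod_{j=1}^k\|u_j\|_{X^{s,b}},
\end{equation}
where each $u_j^*$ is either $u_j$ or $\overline{u_j}$.

This implies the theorems in the usual way. Fix an even $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$ and $\psi=1$ on $[-2,2]$, and take $1/2<b<1+b'$. For $r\in\R$ and $0<T\le1$, one has $X^{r,b}\subset C(\R;H^r)$ and (see \cite[Section 2]{GTV})
\begin{equation}\label{eq:linear}
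\begin{gathered}
\|\psi(t)G(t)u_0\|_{X^{r,b}}\lesssim\|u_0\|_{H^r},\\
\Big\|\psi(t/T)\int_0^tG(t-t')F(t')\,dt'\Big\|_{X^{r,b}}\lesssim T^{1+b'-b}\|F\|_{X^{r,b'}}.
\end{gathered}
\end{equation}
By \eqref{eq:multi} and the case $r=s$, the map
\[
u\mapsto\psi(t)G(t)u_0+\psi(t/T)\int_0^tG(t-t')\mathcal N(u)(t')\,dt'
\]
is a contraction on a ball of radius $C\|u_0\|_{H^s}$ in $X^{s,b}$ when $T$ is small. The case $r=s+\epsilon$ then gives \eqref{eq:smoothing} for its fixed point.

By duality, \eqref{eq:multi} concerns the integral of a product of $k+1$ functions, which we order by frequency. For Theorems \ref{thm:zk2}--\ref{thm:nls5}, we apply local smoothing to the two highest, a maximal function estimate to the next two, and an $L^\infty$ bound to any others. The point is that this one inequality suffices for all interactions, including those where the frequencies are comparable. It involves only absolute values, so conjugates and resonances play no role. For Theorem \ref{thm:kdv}, we pair the highest frequency with the lowest one. These are always separated, because five real numbers of nearly equal modulus cannot add up to zero.

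\begin{nb}
The ingredients are classical, and our contribution is to show that they give the full ranges above. The pairing of local smoothing with maximal functions, and the $TT^*$ treatment of the latter, follow Kenig, Ponce and Vega \cite{KPV1,KPV2}. This pairing was used for nonlinear smoothing at higher regularity in \cite{LS,BPSS,LPS}, and for well-posedness in the range of Theorem \ref{thm:zk2} in \cite{RV2}. Versions of Lemma \ref{lem:max} appear in \cite{KPV1} for the Airy equation, in \cite{F,RV3,LR} for \eqref{ZK}, and in \cite{IK} for the Schr\"odinger equation. For the last of these, Lemmas \ref{lem:kato} and \ref{lem:max} combine to give a form of the bilinear estimate of \cite{B}. Lemma \ref{lem:bilinear}, and the use of separated frequencies for \eqref{KdV}, come from \cite{G}. The interpolation in Lemma \ref{lem:sum} is also standard; see for instance \cite{G3}. We prove all of these below, and quote only \eqref{eq:linear} and van der Corput's lemma.
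\end{nb}

Section \ref{sec:reduction} contains the argument common to all the equations. Section \ref{sec:estimates} applies it to \eqref{ZK}, \eqref{NLS} and \eqref{KdV}, in this order.

\medskip
\noindent\textbf{Notation.} The letters $L,M,N$ denote numbers of the form $(6/5)^n$, $n=0,1,2,\dots$ (the choice of ratio matters only for \eqref{KdV}). We partition $\R^d$ into the shells
\[
S_1=\{|\xi|\le1\},\qquad S_N=\{5N/6<|\xi|\le N\}\quad(N>1),
\]
and let $P_N$ be the sharp Fourier projection onto $S_N$. We say that $u$ \emph{has frequency $N$} if $u=P_Nu$. We always take $b>1/2$ and abbreviate $\|u\|_b=\|u\|_{X^{0,b}}$. Given a coordinate $x_j$, we write $x'$ for the remaining spatial coordinates, if any, and we set
\[
\|w\|_{Y^p}=\max_{1\le j\le d}\|w\|_{L^p_{x_j}L^\infty_{t,x'}}.
\]
An estimate with exponent $a+$ holds with exponent $a+\delta$ for every $\delta>0$. Implicit constants may depend on $\delta$, $b$ and the other fixed parameters, but not on the frequencies.

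\section{Reduction of the multilinear estimates to a decay estimate}\label{sec:reduction}

Let $Q$ be a real polynomial of degree at most three, with $|Q'|\ge\lambda>0$ on a set $E\subset\R$. A nonconstant $Q$ takes each value at most three times, so the substitution $y=Q(r)$ gives
\begin{equation}\label{eq:cv}
\int_E\jap{Q(r)}^{-2b}\,dr\lesssim\lambda^{-1}.
\end{equation}

\begin{lem}\label{lem:kato}
If $u$ has frequency $N$, then
\[
\|u\|_{L^\infty_{t,x}}\lesssim N^{d/2}\|u\|_b\qquad\text{and}\qquad
\|uw\|_{L^2_{t,x}}\lesssim N^{(1-l)/2}\|u\|_b\|w\|_{Y^2}.
\]
\end{lem}

\begin{proof}
Cauchy-Schwarz gives $\|\widetilde u\|_{L^1}\lesssim N^{d/2}\|u\|_b$, and hence the first bound. For the second, let $N>1$. Our symbols satisfy $|\nabla\phi(\xi)|\ge|\xi|^{l-1}$. Splitting $\widetilde u$ into $d$ pieces, we may therefore assume that its $\xi$-support lies in a set $E$ on which $|\partial_j\phi|\gtrsim N^{l-1}$, for one fixed $j$. By Plancherel in $(t,x')$, Cauchy-Schwarz in $\xi_j$ and \eqref{eq:cv},
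\[
\|u\|_{L^\infty_{x_j}L^2_{t,x'}}^2\lesssim\int\Big(\int|\widetilde u|\,d\xi_j\Big)^2d\tau\,d\xi'
\le\|u\|_b^2\,\sup_{\tau,\xi'}\int\frac{\mathbf 1_E(\xi)\,d\xi_j}{\jap{\tau-\phi(\xi)}^{2b}}\lesssim N^{1-l}\|u\|_b^2.
\]
For $N=1$ the same holds with $E=S_1$, since the last integral is then at most $2$. H\"older's inequality completes the proof.
\end{proof}

Let $0<\gamma\le1$. We say that $\phi$ \emph{has decay $\gamma$} if there is a nonnegative $\chi\in C_c^\infty(\R^d)$, with $\chi\ge1$ on $\{5/6\le|\xi|\le1\}$, such that
\begin{equation}\label{eq:decay}
K(t,x):=\int e^{i(x\cdot\xi+t\phi(\xi))}\chi(\xi)\,d\xi\qquad\text{satisfies}\qquad \sup_x|K(t,x)|\lesssim\jap{t}^{-\gamma+}.
\end{equation}

\begin{lem}\label{lem:max}
Suppose that $\phi$ has decay $\gamma$ and that $2\le p\le2/\gamma$. If $u$ has frequency $N$, then
\[
\|u\|_{Y^p}\lesssim N^{\sigma+}\|u\|_b,\qquad \sigma=\frac d2-\frac1p+l\Big(\frac1p-\frac\gamma2\Big).
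\]
\end{lem}

\begin{proof}
Let $N>1$, and fix $0<\gamma'<\gamma$ and $2/p<a\le2$, so that $0<a-\gamma'\le2$. If $|x|\ge C\jap{t}$ with $C$ large, two integrations by parts in the direction of $x$ give $|K(t,x)|\lesssim\jap{x}^{-2}$. Using \eqref{eq:decay} for the remaining $x$, we obtain
\begin{equation}\label{eq:K}
|K(t,x)|\lesssim\jap{t}^{a-\gamma'}\jap{x}^{-a}\qquad\text{for all }t,x.
\end{equation}
Up to a constant, the inverse Fourier transform of $\chi(\xi/N)\jap{\tau-\phi(\xi)}^{-2b}$ is
\[
H(t,x)=h(t)\,N^dK(N^lt,Nx),\qquad h(t)=\int e^{it\tau}\jap{\tau}^{-2b}\,d\tau.
\]
Since $\jap{\tau}^{-2b}$ and its second derivative are integrable, $|h(t)|\lesssim\jap{t}^{-2}$. Thus, for each $j$,
\[
|H(t,x)|\lesssim N^{d+l(a-\gamma')}\jap{Nx_j}^{-a}.
\]
Take $g\in C_c^\infty(\R^{1+d})$ and put $g_1(x_j)=\int|g|\,dt\,dx'$. By Plancherel and Cauchy-Schwarz,
\[
\Big|\int u\bar g\,dt\,dx\Big|^2\lesssim\|u\|_b^2\int\frac{\chi(\xi/N)\,|\widetilde g|^2}{\jap{\tau-\phi(\xi)}^{2b}}\,d\tau\,d\xi
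\lesssim\|u\|_b^2\,\Big|\int(H*g)\,\bar g\,dt\,dx\Big|.
\]
As $ap/2>1$, the function $\jap{N\,\cdot}^{-a}$ has norm $CN^{-2/p}$ in $L^{p/2}(\R)$. Young's inequality gives
\[
\Big|\int(H*g)\,\bar g\Big|\lesssim N^{d+l(a-\gamma')}\iint\frac{g_1(y)g_1(z)}{\jap{N(y-z)}^{a}}\,dy\,dz
\lesssim N^{d-2/p+l(a-\gamma')}\|g\|_{L^{p'}_{x_j}L^1_{t,x'}}^2 .
\]
The lemma follows by duality, on taking $a$ close to $2/p$ and $\gamma'$ close to $\gamma$. For $N=1$, the same proof applies with $\chi(\xi)=\psi(|\xi|)$ and $\gamma'=0$, for which \eqref{eq:K} needs no decay assumption.
\end{proof}

Now let $v_0,\dots,v_k$ have frequencies $L_0\ge L_1\ge\dots\ge L_k$, with $\|v_j\|_b=1$. The integral of $v_0^*\cdots v_k^*$ vanishes unless
\begin{equation}\label{eq:support}
\eta_0+\dots+\eta_k=0\qquad\text{for some }\eta_j\in S_{L_j}.
\end{equation}
We may therefore always assume \eqref{eq:support}, which implies $L_0\sim L_1$. We shall prove bounds of the form
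\begin{equation}\label{eq:block}
\Big|\int v_0^*\cdots v_k^*\,dt\,dx\Big|\lesssim L_0^{1-l+}\prod_{j=2}^kL_j^{\sigma_j}.
\end{equation}

\begin{lem}\label{lem:sum}
Fix $\sigma_2,\dots,\sigma_k$, and suppose that \eqref{eq:block} holds for all such $v_j$ and all $b>1/2$. Then \eqref{eq:multi} holds provided that $2s+l\ge2$ and
\[
0\le\epsilon<\epsilon_0:=\min_{1\le r\le k}\Big(1+\sum_{j=2}^r(s-\sigma_j)\Big).
\]
\end{lem}

\begin{proof}
The term $r=1$, in which the sum is empty, shows that $\epsilon_0\le1$. Setting $L_{k+1}=1$, we have
\begin{equation}\label{eq:abel}
\prod_{j=2}^kL_j^{\sigma_j-s}=\prod_{r=2}^k\Big(\frac{L_r}{L_{r+1}}\Big)^{\sum_{j=2}^r(\sigma_j-s)}\le L_2^{1-\epsilon_0}\le L_0^{1-\epsilon_0}.
\end{equation}
Normalize $\|u_j\|_{X^{s,b}}=1$, so that $\|P_Nu_j\|_b\lesssim N^{-s}$. The function to be estimated in \eqref{eq:multi} is the sum over $N_0,\dots,N_k$ of
\[
F=\jap{\nabla}^{l-2}P_{N_0}\prod_{j=1}^k(P_{N_j}u_j)^*.
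\]
Let $L_0\ge\dots\ge L_k$ be the decreasing rearrangement of $N_0,\dots,N_k$, and let $\delta=(\epsilon_0-\epsilon)/2$. By duality and \eqref{eq:block},
\[
\|F\|_{X^{s+\epsilon,-b}}\lesssim\frac{N_0^{2s+\epsilon+l-2}}{(L_0\cdots L_k)^s}\,L_0^{1-l+\delta}\prod_{j=2}^kL_j^{\sigma_j}
\lesssim L_0^{\epsilon-1+\delta}\prod_{j=2}^kL_j^{\sigma_j-s}\le L_0^{-\delta},
\]
where we used $N_0\le L_0\sim L_1$, $2s+\epsilon+l-2\ge0$ and \eqref{eq:abel}. On the other hand, placing one factor of $F$ in $L^2$ and the others in $L^\infty$ (Lemma \ref{lem:kato}) gives $\|F\|_{X^{s+\epsilon,0}}\lesssim L_0^A$, for some $A$ independent of $b$. H\"older's inequality on the Fourier side now yields
\[
\|F\|_{X^{s+\epsilon,-(1-\theta)b}}\lesssim L_0^{-(1-\theta)\delta+\theta A}\le L_0^{-\delta/2},
\]
for a small $\theta\in(0,1)$ independent of $b$. Each $L_0$ arises from $O((1+\log L_0)^k)$ choices of $N_0,\dots,N_k$, so these bounds are summable.

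Fix $b'$ with $-1/2<b'<-(1-\theta)/2$. For $b$ close to $1/2$ we have $b'\le-(1-\theta)b$, and \eqref{eq:multi} follows. Increasing $b$ only increases its right-hand side.
\end{proof}

\begin{lem}\label{lem:main}
Suppose that $\phi$ has decay $\gamma\in[1-1/l,1]$. Let $k\ge3$, and assume that
\[
s_0:=\frac d2-\frac{2-l(1-\gamma)}{k-1}\ge0.
\]
Then \eqref{eq:multi} holds for $s>s_0$ and $\epsilon<\min\{(k-1)(s-s_0),1\}$.
\end{lem}

\begin{proof}
We have
\[
\int|v_0\cdots v_k|\,dt\,dx\le\|v_0v_2\|_{L^2}\,\|v_1v_3\|_{L^2}\prod_{j=4}^k\|v_j\|_{L^\infty}.
\]
Apply Lemma \ref{lem:kato}, and then Lemma \ref{lem:max} with $p=2$ to $v_2$ and $v_3$. This gives \eqref{eq:block} with
\[
\sigma_2=\sigma_3=\frac{d-1+l(1-\gamma)}2\le\frac d2,\qquad\sigma_j=\frac d2\quad(j\ge4).
\]
As $\sigma_j$ is nondecreasing, the sequence defining $\epsilon_0$ in Lemma \ref{lem:sum} is concave in $r$. Its minimum is therefore attained at $r=1$ or $r=k$, where its values are $1$ and $(k-1)(s-s_0)$.
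\end{proof}

\section{The multilinear estimates}\label{sec:estimates}

We recall van der Corput's lemma \cite[Chapter VIII, \S1.2]{St}: if $n\ge2$, $f$ is smooth and real, and $|f^{(n)}|\ge\lambda>0$ on an interval $I$, then
\[
\Big|\int_Ie^{if}g\Big|\le C_n\lambda^{-1/n}\big(\|g\|_{L^\infty(I)}+\|g'\|_{L^1(I)}\big).
\]
Fix a nonnegative $\omega\in C_c^\infty(\R\setminus\{0\})$ with $\omega(r)=1$ for $1/3\le|r|\le2$. Then, uniformly in $y,t\in\R$,
\begin{gather}
\Big|\int e^{i(yr+tr^2)}\psi(r)\,dr\Big|\lesssim\jap{t}^{-1/2},\label{eq:quad}\\
\Big|\int e^{i(yr+tr^3)}\omega(r)\,dr\Big|\lesssim\jap{t}^{-1/2},\qquad
\Big|\int e^{i(yr+tr^3)}\psi(r)\,dr\Big|\lesssim\jap{t}^{-1/3}.\label{eq:cubic}
\end{gather}

\subsection{The modified Zakharov-Kuznetsov equation}

\begin{prop}\label{prop:zk2}
Estimate \eqref{eq:multi} holds under the hypotheses of Theorem \ref{thm:zk2}.
\end{prop}

\begin{proof}
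Following \cite{GH}, put $\alpha=\xi_1+\xi_2/\sqrt3$ and $\beta=\xi_1-\xi_2/\sqrt3$, so that $\phi(\xi)=(\alpha^3+\beta^3)/2$. For $5/6\le|\xi|\le1$, the number $\max\{|\alpha|,|\beta|\}=|\xi_1|+|\xi_2|/\sqrt3$ lies in $[1/3,2]$. We may thus choose
\[
\chi=\omega(\alpha)\psi(\beta)+\psi(\alpha)\omega(\beta).
\]
In the variables $(\alpha,\beta)$, each of the two terms of $K$ is a constant times a product of two integrals, one of each type in \eqref{eq:cubic}. Hence $\phi$ has decay $1/2+1/3=5/6$, and Lemma \ref{lem:main} applies with $s_0=1/4$.
\end{proof}

\begin{prop}\label{prop:zk3}
Estimate \eqref{eq:multi} holds under the hypotheses of Theorem \ref{thm:zk3}.
\end{prop}

\begin{proof}
Choose $\chi(\xi)=\psi(\xi_1)\cdots\psi(\xi_d)$. For fixed $\xi_1$, the integrals in $\xi_2,\dots,\xi_d$ are of the form \eqref{eq:quad}, with $t\xi_1$ in place of $t$. Since $d\ge3$,
\[
|K(t,x)|\lesssim\int\frac{\psi(\xi_1)}{\jap{t\xi_1}^{(d-1)/2}}\,d\xi_1\lesssim\frac{\log(2+|t|)}{\jap{t}}.
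\]
Hence $\phi$ has decay $1$, and Lemma \ref{lem:main} applies with $s_0=d/2-1$.
\end{proof}

\begin{nb}
For radial cutoffs supported in an annulus, Schippa \cite{Sch} proved this decay without the logarithm. The cruder bound is enough here.
\end{nb}

\subsection{The nonlinear Schr\"odinger equation}

\begin{prop}\label{prop:nls}
Estimate \eqref{eq:multi} holds under the hypotheses of Theorem \ref{thm:nls3} or of Theorem \ref{thm:nls5}.
\end{prop}

\begin{proof}
With $\chi(\xi)=\psi(\xi_1)\cdots\psi(\xi_d)$, estimate \eqref{eq:quad} gives $|K(t,x)|\lesssim\jap{t}^{-d/2}\le\jap{t}^{-1}$. Hence $\phi$ has decay $1$. Lemma \ref{lem:main} applies with $s_0=d/2-1$ for $k=3$ and with $s_0=(d-1)/2$ for $k=5$.
\end{proof}

\begin{nb}
The proofs of Propositions \ref{prop:zk3} and \ref{prop:nls} work for every $k\ge3$, with $s_0=d/2-2/(k-1)$. They therefore also give the theorems of \cite{CL} for \eqref{ZK} with $d\ge3$, and for \eqref{NLS} with $d\ge2$ and $k$ odd.
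\end{nb}

\subsection{The quartic Korteweg-de Vries equation}

In this subsection $d=1$ and $\phi(\xi)=\xi^3$.

\begin{lem}\label{lem:bilinear}
If $u$ has frequency $N$ and $v$ has frequency $M\le\max\{1,4N/5\}$, then
\[
\|uv\|_{L^2_{t,x}}\lesssim N^{-1}\|u\|_b\|v\|_b.
\]
\end{lem}

\begin{proof}
Apply Cauchy-Schwarz to the convolution $\widetilde u*\widetilde v$, and use $\int\jap{r}^{-2b}\jap{a-r}^{-2b}dr\lesssim\jap{a}^{-2b}$. This gives
\[
\|uv\|_{L^2}^2\lesssim\|u\|_b^2\|v\|_b^2\ \sup_{\tau,\xi}\int_{\eta\in S_M,\ \xi-\eta\in S_N}\frac{d\eta}{\jap{\tau-\eta^3-(\xi-\eta)^3}^{2b}}.
\]
If $N<5/4$, the integral is at most $2$. Otherwise $|\eta|\le4N/5$ and $|\xi-\eta|>5N/6$. The polynomial in the denominator then has derivative $3(\xi-\eta)^2-3\eta^2\gtrsim N^2$, and \eqref{eq:cv} applies.
\end{proof}

\begin{prop}\label{prop:kdv}
Estimate \eqref{eq:multi} holds under the hypotheses of Theorem \ref{thm:kdv}.
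\end{prop}

\begin{proof}
Among the five numbers in \eqref{eq:support}, three are all nonnegative or all nonpositive. Their sum is cancelled by the other two, so $3\min_j|\eta_j|\le2L_0$. If $L_4>1$, then $\min_j|\eta_j|>5L_4/6$, and hence $L_4\le4L_0/5$. Thus Lemma \ref{lem:bilinear} always applies to $v_0v_4$.

By \eqref{eq:cubic}, the choice $\chi=\omega$ shows that $\phi$ has decay $1/2$. Lemma \ref{lem:max} with $p=4$ gives $\|v_j\|_{Y^4}\lesssim L_j^{1/4+}$. Using Lemma \ref{lem:kato} with $w=v_2v_3$, we conclude that
\begin{align*}
\int|v_0\cdots v_4|\,dt\,dx&\le\|v_0v_4\|_{L^2}\|v_1v_2v_3\|_{L^2}\\
&\lesssim L_0^{-1}L_1^{-1}\|v_2\|_{Y^4}\|v_3\|_{Y^4}\lesssim L_0^{-2+}(L_2L_3)^{1/4}.
\end{align*}
This is \eqref{eq:block} with $(\sigma_2,\sigma_3,\sigma_4)=(1/4,1/4,0)$. Since $2s+3\ge2$, Lemma \ref{lem:sum} applies with
\[
\epsilon_0=\min\{1,\ s+3/4,\ 2s+1/2,\ 3s+1/2\}.
\]
The second entry is the average of the first and the third, so it can be omitted.
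\end{proof}

This completes the proofs of Theorems \ref{thm:zk2}--\ref{thm:kdv}.

\begin{nb}
The bound $2s+1/2$ in Proposition \ref{prop:kdv} cannot be raised. For large $N$, let $\hat f=\mathbf 1_{[N,N+N^{1/2}]}$, $u=\psi(t)G(t)f$ and $w=\psi(t)\psi(x)$. Then $\|u\|_{X^{r,a}}\sim N^{r+1/4}$ for any fixed $r,a$. For small $c>0$, consider the set
\[
|t|\le cN^{-2},\qquad |x+3N^2t|\le cN^{-1/2},
\]
which has measure $\sim N^{-5/2}$. On it $w=1$, and $|u|\gtrsim N^{1/2}$ because $x\xi+t\xi^3$ varies by $O(c)$ over the support of $\hat f$. If \eqref{eq:multi} holds, then
\[
N^{-1/2}\lesssim\int|u|^4w\,dt\,dx\lesssim\|\jap{\nabla}(u\bar uuw)\|_{X^{s+\epsilon,b'}}\|u\|_{X^{-s-\epsilon-1,-b'}}\lesssim N^{2s-\epsilon},
\]
so $\epsilon\le2s+1/2$. (Conjugation preserves $X^{s,b}$ here, since $\phi$ is odd.) In particular, the range $\epsilon<\min\{3s+1/2,1\}$ stated in \cite[Proposition 6]{COS}, whose proof is written out for $s<0$, is too large when $0<s<1/4$; compare \cite[Remark 4]{COS}. The example concerns the multilinear estimate only, and we make no claim of optimality for the flow.
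\end{nb}

\begin{thebibliography}{99}\small

\bibitem{BPSS} J.~L. Bona, G. Ponce, J.-C. Saut and C. Sparber. Dispersive blow-up for nonlinear Schr\"odinger equations revisited. \emph{J. Math. Pures Appl.} 102 (2014), 782--811.

\bibitem{B} J. Bourgain. Refinements of Strichartz' inequality and applications to 2D-NLS with critical nonlinearity. \emph{Int. Math. Res. Not.} (1998), no.~5, 253--283.

\bibitem{CW} T. Cazenave and F.~B. Weissler. The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$. \emph{Nonlinear Anal.} 14 (1990), 807--836.

\bibitem{CLS} E. Compaan, R. Luc\`a and G. Staffilani. Pointwise convergence of the Schr\"odinger flow. \emph{Int. Math. Res. Not.} (2021), no.~1, 596--647.

\bibitem{CT} E. Compaan and N. Tzirakis. Sharp well-posedness for the generalized KdV of order three on the half line. arXiv:1902.07161.

\bibitem{CL} S. Correia and P. Leite. Sharp local existence and nonlinear smoothing for dispersive equations with higher-order nonlinearities. arXiv:2412.11808.

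\bibitem{COS} S. Correia, F. Oliveira and J.~D. Silva. Sharp local well-posedness and nonlinear smoothing for dispersive equations through frequency-restricted estimates. arXiv:2302.03575. (Statements are cited from the arXiv text.)

\bibitem{CS} S. Correia and J.~D. Silva. Nonlinear smoothing for dispersive PDE: a unified approach. arXiv:1911.11076.

\bibitem{F} A.~V. Faminskii. The Cauchy problem for the Zakharov-Kuznetsov equation. \emph{Differential Equations} 31 (1995), 1002--1012.

\bibitem{GTV} J. Ginibre, Y. Tsutsumi and G. Velo. On the Cauchy problem for the Zakharov system. \emph{J. Funct. Anal.} 151 (1997), 384--436.

\bibitem{G} A. Gr\"unrock. A bilinear Airy-estimate with application to gKdV-3. \emph{Differential Integral Equations} 18 (2005), 1333--1339.

\bibitem{G3} A. Gr\"unrock. A remark on the modified Zakharov-Kuznetsov equation in three space dimensions. arXiv:1302.6380.

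\bibitem{GH} A. Gr\"unrock and S. Herr. The Fourier restriction norm method for the Zakharov-Kuznetsov equation. \emph{Discrete Contin. Dyn. Syst.} 34 (2014), 2061--2068.

\bibitem{IK} A.~D. Ionescu and C.~E. Kenig. Low-regularity Schr\"odinger maps, II: global well-posedness in dimensions $d\ge3$. \emph{Comm. Math. Phys.} 271 (2007), 523--559.

\bibitem{KPV1} C.~E. Kenig, G. Ponce and L. Vega. Oscillatory integrals and regularity of dispersive equations. \emph{Indiana Univ. Math. J.} 40 (1991), 33--69.

\bibitem{KPV2} C.~E. Kenig, G. Ponce and L. Vega. Well-posedness and scattering results for the generalized Korteweg-de Vries equation via the contraction principle. \emph{Comm. Pure Appl. Math.} 46 (1993), 527--620.

\bibitem{K} S. Kinoshita. Well-posedness for the Cauchy problem of the modified Zakharov-Kuznetsov equation. arXiv:1911.13265.

\bibitem{LPS} F. Linares, A. Pastor and J.~D. Silva. Dispersive blow-up for solutions of the Zakharov-Kuznetsov equation. arXiv:1911.10834.

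\bibitem{LR} F. Linares and J.~P.~G. Ramos. Maximal function estimates and local well-posedness for the generalized Zakharov-Kuznetsov equation. arXiv:2005.12485.

\bibitem{LS} F. Linares and M. Scialom. On the smoothing properties of solutions to the modified Korteweg-de Vries equation. \emph{J. Differential Equations} 106 (1993), 141--154.

\bibitem{RV2} F. Ribaud and S. Vento. A note on the Cauchy problem for the 2D generalized Zakharov-Kuznetsov equations. arXiv:1111.4384.

\bibitem{RV3} F. Ribaud and S. Vento. Well-posedness results for the 3D Zakharov-Kuznetsov equation. arXiv:1111.2850.

\bibitem{Sch} R. Schippa. On the Cauchy problem for higher dimensional Benjamin-Ono and Zakharov-Kuznetsov equations. \emph{Discrete Contin. Dyn. Syst.} 40 (2020), 5189--5215.

\bibitem{St} E.~M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

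\end{thebibliography}
\end{document}
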